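# An elementary proof of Lyons's comparison theorem for average return probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons proved that the expected return probability of continuous-time random walk on a unimodular network is at most that on a percolation subgraph whose weights are smaller on average. His proof uses von Neumann algebras, two trace inequalities, and a truncation argument for unbounded weights. We give a short proof of the full theorem using only mass transport, the nonnegativity of a square, and finite symmetric matrices. Unbounded weights and explosion need no separate treatment. The proof also gives a remainder term and the case of equality.

## 1. Introduction

### The theorem

Let $(G,o)$ be a random rooted network. Its underlying graph is simple, connected and locally finite, with vertex set $V$ and positive edge weights $w_G$. Let $H$ be a random subgraph of $G$, not necessarily connected, with positive edge weights $w_H$. We write $x\in H$ for $x\in V(H)$. We set $w_G(x,y)=0$ or $w_H(x,y)=0$ when $xy$ is not an edge of the respective graph.

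We assume that $(G,o)$ is unimodular and that $H$ is a percolation on it, in the sense of [1]. This means that the *mass-transport principle*

$$
\mathbf E\sum_{x\in V} m(o,x)=\mathbf E\sum_{x\in V} m(x,o) \tag{MT}
$$

holds whenever $m(x,y)\in[0,\infty]$ is a Borel function of the isomorphism class of $(G,H,x,y)$, weights included. We call such an $m$ an *invariant kernel*.

The random walk on a network crosses each edge incident to its position at a rate equal to the weight of that edge. It is killed if it explodes; that is, we take the minimal process. Let $p_t(o;G)$ and $p_t(o;H)$ be the return probabilities at time $t$ in the two networks.

**Theorem 1** (Lyons [10, Theorem 2.1]). *Suppose that for some constant $\alpha>0$, almost surely,*

$$
\mathbf P[o\in H\mid G,o]=\alpha,
\qquad
\mathbf E[w_H(o,y)\mid G,o]\le\alpha\,w_G(o,y)\quad\text{for all } y\sim o. \tag{1}
$$

*Then for all $t>0$,*

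$$
\mathbf E[p_t(o;G)]\le \mathbf E[p_t(o;H)\mid o\in H].
$$

Lyons writes the second hypothesis, for each edge $e$ at $o$, as

$$
\mathbf E_{(G,o)}[w_H(e)\mid e\in E(H)]\;\mathbf P_{(G,o)}[e\in E(H)\mid o\in H]\le w_G(e).
$$

This is the same condition, because $e\in E(H)$ implies $o\in H$. No bound or moment condition is imposed on the degrees or on $w_G$.

### Previous results

For finite $G$ with $H=G$ and $w_H\le w_G$, the theorem is due to Benjamini and Schramm [8, Theorem 3.1]. Pittet and Saloff-Coste [12] used traces to compare return probabilities on groups. Fontes and Mathieu [6] proved monotonicity for stationary, non-explosive environments on $\mathbb Z^d$. Aldous and Lyons [1, Theorem 5.1] proved the unimodular case with $H=G$ and $w_H\le w_G$. Lyons proved the case of finite $G$ in [9, Theorem 4.2] and the general case in [10].

The proof in [10] is the only proof of the general case that I know of. It has four ingredients:

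1. Direct integrals of Hilbert spaces are used to build two von Neumann algebras and a positive unital map $\Phi$ between them, with $\Phi(\Delta_H)\le\Delta_G$.
2. The monotonicity of $T\mapsto\operatorname{Tr}f(T)$ for monotone $f$ is derived from the generalized singular numbers of Fack and Kosaki [5].
3. Jensen's trace inequality for positive unital maps is taken from [2]. (See [7, 13] for other operator-algebraic treatments.)
4. Unbounded weights are truncated, and the truncation is removed using trace-measurable operators and convergence in the measure topology.

### What is new

The proof below uses none of these four ingredients. It uses no infinite-dimensional spectral theory and quotes no trace inequality, even for matrices.

Run the walk on $G$ for time $t-s$, then the walk on $H$ for time $s$, killing it if it is outside $H$ at the switch. Let $F(s)$ be the expected return probability. The theorem says that $F(0)\le F(t)$. We show that

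$$
F(2s)-F(0)\ge 2\bigl(F(s)-F(0)\bigr)
\qquad\text{and}\qquad
F(s)-F(0)\ge -O(s^2).
$$

The first inequality is the expansion of a square. The second comes from $e^{-x}\ge 1-x$ on a finite ball. Repeated halving of $s$ then finishes the proof.

The same computation gives a strengthening that appears to be new. The gap in Theorem 1 is at least the mean squared $\ell^2$-distance between the laws of the two walks at time $t/2$ (Theorem 3).

Some of the ideas have known sources. For positive matrices, the convexity of $s\mapsto\operatorname{tr}(\rho^{1-s}\sigma^{s})$ is well known; see for instance [3]. Comparing that function with its tangent at $0$ gives a form of Klein's inequality [4, Appendix A], which motivated our argument. The cyclic identity (3) below is from [1, Section 5]. Lemma 2 is the averaging of Dirichlet forms through which the hypothesis also enters in [10]. We prove both here.

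## 2. Preliminaries

### The two walks

The Laplacian $\Delta_G$ has off-diagonal entries $-w_G(x,y)$ and zero row sums. For finite $K\subset V$, let $\Delta_G^K$ be its $K\times K$ submatrix. We extend vectors and matrices by zero where necessary, and inner products are those of $\ell^2(V)$. For $f$ supported in $K$,

$$
\langle f,\Delta_G^Kf\rangle=\mathcal E_G(f):=\tfrac12\sum_{x,y\in V}w_G(x,y)\bigl(f(x)-f(y)\bigr)^2 .
$$

In particular, $\Delta_G^K$ is positive semidefinite.

Let $p_t(x,y)$ be the transition probabilities of the walk on $G$. The entry $e^{-t\Delta_G^K}(x,y)$ is the probability that the walk from $x$ is at $y$ at time $t$ and has not left $K$. A walk that has not yet exploded has visited only finitely many vertices, so

$$
0\le e^{-t\Delta_G^K}(x,y)\uparrow p_t(x,y)\qquad\text{as }K\uparrow V. \tag{2}
$$

Hence $p_t$ is a symmetric invariant kernel with row sums at most $1$, and $p_sp_t=p_{s+t}$ as a matrix product.

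Define $\Delta_H^K$ and $\mathcal E_H$ in the same way. Let $q_t(x,y)$ be the transition probabilities of the walk on $H$, set to $0$ unless $x,y\in H$. The same facts hold for $q_t$. Note that $q_0$ is the diagonal matrix with entries $\mathbf 1_{\{x\in H\}}$.

### Two uses of mass transport

For an invariant kernel $a$, put $\tau(a):=\mathbf E[a(o,o)]$. If $a$ and $b$ are invariant kernels, then (MT) with $m(x,y)=a(x,y)b(y,x)$ reads

$$
\tau(ab)=\tau(ba). \tag{3}
$$

**Lemma 2.** *Assume (1). Let $f_z(x)$ be a real Borel function of the isomorphism class of $(G,z,x)$, not involving $H$, and put $f:=f_o$. Then*

$$
\mathbf E\sum_{x\in H}f(x)^2=\alpha\,\mathbf E\|f\|^2
\qquad\text{and}\qquad
\mathbf E\,\mathcal E_H(f)\le\alpha\,\mathbf E\,\mathcal E_G(f).
$$

*Proof.* In each case we apply (MT), then (1), then (MT) again. First,

$$
\mathbf E\sum_{x\in H}f_o(x)^2
=\mathbf E\Bigl[\mathbf 1_{\{o\in H\}}\sum_z f_z(o)^2\Bigr]
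=\alpha\,\mathbf E\sum_z f_z(o)^2
=\alpha\,\mathbf E\sum_x f_o(x)^2 .
$$

Next, let $c(y):=\frac12\sum_z(f_z(o)-f_z(y))^2$, which depends only on $(G,o,y)$. Use the transport $m(z,x)=\frac12\sum_y w(x,y)(f_z(x)-f_z(y))^2$, first with $w=w_H$ and then with $w=w_G$:

$$
\mathbf E\,\mathcal E_H(f)
=\mathbf E\sum_y w_H(o,y)\,c(y)
\le\alpha\,\mathbf E\sum_y w_G(o,y)\,c(y)
=\alpha\,\mathbf E\,\mathcal E_G(f).\qquad\square
$$

## 3. Proof of Theorem 1

Fix $t>0$ and define

$$
F(s):=\tau(p_{t-s}\,q_s)\in[0,1],\qquad 0\le s\le t .
$$

By the first part of (1),

$$
F(0)=\mathbf E\bigl[\mathbf 1_{\{o\in H\}}\,p_t(o,o)\bigr]=\alpha\,\mathbf E[p_t(o;G)],
\qquad
F(t)=\alpha\,\mathbf E[p_t(o;H)\mid o\in H].
$$

So we must show that $F(t)\ge F(0)$.

**Step 1: expanding a square.** Let $\delta_o$ be the indicator of $o$, and put $v_s:=q_{s/2}\,p_{(t-s)/2}\,\delta_o$. By symmetry, the semigroup property and (3),

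$$
\mathbf E\langle v_r,v_s\rangle
=\tau\bigl(p_{(t-r)/2}\;q_{(r+s)/2}\;p_{(t-s)/2}\bigr)
=F\Bigl(\frac{r+s}{2}\Bigr)
\qquad(0\le r,s\le t).
$$

Hence $0\le\mathbf E\|v_{2s}-v_0\|^2=F(2s)-2F(s)+F(0)$. That is,

$$
F(2s)-F(0)\ge2\bigl(F(s)-F(0)\bigr)\qquad(0\le s\le t/2). \tag{4}
$$

**Step 2: small $s$.** We claim that

$$
F(s)-F(0)\ge-\frac{s^2}{(t-s)^2}\qquad(0<s<t). \tag{5}
$$

Put $u:=t-s$. Let $K$ be the ball of radius $n$ about $o$ in the graph $G$, and set

$$
A:=\Delta_G^K,\qquad B:=\Delta_H^{K\cap V(H)},\qquad
f:=e^{-uA/2}\delta_o,\qquad g:=f\,\mathbf 1_{V(H)} .
$$

By (2), we have $p_{u/2}\delta_o\ge g\ge0$ and $q_s\ge e^{-sB}\ge0$ entry by entry. Also, $e^{-s\lambda}\ge1-s\lambda$ for each eigenvalue $\lambda$ of $B$. Therefore

$$
(p_{u/2}\,q_s\,p_{u/2})(o,o)
\ge\langle g,e^{-sB}g\rangle
\ge\|g\|^2-s\langle g,Bg\rangle
=\sum_{x\in H}f(x)^2-s\,\mathcal E_H(f).
$$

Take expectations. By (3), the left side gives $F(s)$. Lemma 2 applies to the right side, since $f$ is constructed from $(G,o)$ alone. All the expectations are finite, because

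$$
\|f\|^2=e^{-uA}(o,o)\le1,\qquad \mathcal E_G(f)=(Ae^{-uA})(o,o)\le 1/u .
$$

We obtain

$$
F(s)\ge\alpha\,\mathbf E\bigl[\|f\|^2-s\,\mathcal E_G(f)\bigr]
=\alpha\,\mathbf E\bigl[\bigl((I-sA)e^{-uA}\bigr)(o,o)\bigr].
$$

For $x\ge0$ we have $1-x\ge e^{-x}-x^2/2$ and $x^2/2\le e^x$. So each eigenvalue $\lambda\ge0$ of $A$ satisfies

$$
(1-s\lambda)e^{-u\lambda}
\ge e^{-t\lambda}-\tfrac12s^2\lambda^2e^{-u\lambda}
\ge e^{-t\lambda}-s^2/u^2 .
$$

Since $\alpha\le1$, it follows that

$$
F(s)\ge\alpha\,\mathbf E\bigl[e^{-tA}(o,o)\bigr]-s^2/u^2 .
$$

As $n\to\infty$, the first term on the right increases to $F(0)$, by (2) and monotone convergence. This proves (5).

**Step 3: halving.** Let $N=2^k$ with $k\ge1$. Applying (4) $k$ times and then (5) gives

$$
F(t)-F(0)\ge2\bigl(F(t/2)-F(0)\bigr)\ge\dots\ge N\bigl(F(t/N)-F(0)\bigr)\ge-\frac{N}{(N-1)^2}. \tag{6}
$$

Letting $k\to\infty$ yields $F(t)\ge F(0)$. $\blacksquare$

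## 4. A remainder term and the case of equality

The proof of Theorem 1 is complete. This section records what else it gives.

**Theorem 3.** *Under the hypotheses of Theorem 1, for all $t>0$,*

$$
\mathbf E[p_t(o;H)\mid o\in H]-\mathbf E[p_t(o;G)]
\;\ge\;
\mathbf E\Bigl[\sum_{x\in V}\bigl(p_{t/2}(o,x)-q_{t/2}(o,x)\bigr)^2\Bigm| o\in H\Bigr].
$$

*Proof.* Multiply both sides by $\alpha$. The left side becomes $F(t)-F(0)$. On expanding the square, the right side becomes $F(0)-2F(t/2)+F(t)$. Their difference is $2(F(t/2)-F(0))$, which is nonnegative by letting $k\to\infty$ in (6). $\square$

The constant $1$ in front of the remainder is best possible. Let $G$ and $H$ be the same single edge, with constant weights $w_H<w_G$, and put $a=e^{-tw_H}$ and $b=e^{-tw_G}$. The two sides are $(a^2-b^2)/2$ and $(a-b)^2/2$, and their ratio tends to $1$ as $w_G\to\infty$.

Lyons gives the equality case for fractional tilings of finite graphs [9, Theorem 4.1], and notes a strictness criterion in the bounded-weight part of his proof in [10]. Theorem 3 settles the general case.

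**Corollary 4.** *Equality holds in Theorem 1 for some $t>0$ if and only if $H=G$ and $w_H=w_G$ almost surely on the event $\{o\in H\}$.*

*Proof.* The "if" direction follows from $\mathbf P[o\in H\mid G,o]=\alpha$.

Conversely, suppose that equality holds at time $t$. Call a vertex $x$ *bad* if $x\in H$ and $p_{t/2}(x,\cdot)\ne q_{t/2}(x,\cdot)$. By Theorem 3, the root is almost surely not bad. By (MT) with $m(x,y)=\mathbf 1_{\{x\text{ is bad}\}}$, almost surely no vertex is bad.

Now work on the event $\{o\in H\}$. Since $G$ is connected, $q_{t/2}(o,x)=p_{t/2}(o,x)>0$ for all $x\in V$. Hence $V(H)=V$, and so $p_{t/2}=q_{t/2}$.

Each $p_s$ is symmetric and substochastic, so it is a bounded self-adjoint operator on $\ell^2(V)$. It is positive semidefinite because $p_s=p_{s/2}^2$. The same holds for $q_s$. Uniqueness of positive square roots gives $p_s=q_s$ for $s=t/2^k$ and all $k\ge1$. Finally, for $x\ne y$, the backward equation [11, Section 2.8] gives

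$$
w_G(x,y)=\lim_{s\downarrow0}\frac{p_s(x,y)}{s},
\qquad
w_H(x,y)=\lim_{s\downarrow0}\frac{q_s(x,y)}{s}.
$$

Therefore $w_G=w_H$. $\square$

**Remark.** After proving Theorem 1, Lyons observes that his method also compares the traces of other decreasing convex functions of the Laplacians. Our argument relies on the semigroup property, and we do not treat that extension.
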